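# A short proof that cycles of one-dimensional spatial random permutations are localized at scale $W^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drogin and Hernández proved that the cycles of a one-dimensional spatial random permutation with typical displacement $W$ are exponentially localized at scale $W^3$. We give a shorter proof, which treats all exponents $p\in[1,\infty]$ at once and yields the conjectured scale $W^2$. It uses one lemma: deleting a point lowers the partition function by a factor of at most $50W$.

## 1. Introduction

Fix $n,W\ge 1$ and $p\in[1,\infty]$. Let $I=[-n,n]\cap\mathbb Z$, and put

$$
w(t)=e^{-|t/W|^p}\quad(p<\infty),\qquad\qquad w(t)=\mathbf 1_{|t|\le W}\quad(p=\infty).
$$

Let $\pi$ be a random permutation of $I$ with law

$$
\mathbb P(\pi)\ \propto\ \prod_{i\in I}w(\pi(i)-i),
$$

and let $C_\pi(j)$ be the cycle containing $j$.

**Previous results.** A conjecture of Fyodorov and Muirhead [2], in the form stated in [1], predicts that $\mathbb E\operatorname{diam}C_\pi(j)$ has order $\min(W^2,n)$. Zhong [6] proved this for $p=1$, using a hit-and-run sampler. Gladkich and Peled [3] had proved the analogous statement for the Mallows model based on inversions.

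For general $p$, the best previous bound is the main theorem of Drogin and Hernández [1]:

$$
\mathbb P\big(\operatorname{diam}C_\pi(j)\ge\lambda\big)\le 2\exp(-c\lambda/W^3),
$$

where $c>0$ is an absolute constant. Theirs is the only proof of it that I know of.

**The new result.**

> **Theorem.** For all $p\in[1,\infty]$, $n,W\ge1$, $j\in I$ and $\lambda>0$,
> $$
> \mathbb P\big(\operatorname{diam}C_\pi(j)\ge\lambda\big)\le 2\exp\Big(-\frac{\lambda}{5000\,W^2}\Big).
> $$

Since $W\ge1$, this contains the theorem of [1], with $c=1/5000$. It also gives the conjectured upper bound $\mathbb E\operatorname{diam}C_\pi(j)=O(\min(W^2,n))$ for every $p$. By Zhong's result for $p=1$, the exponent $2$ cannot be lowered in a bound valid for all $p$. We do not address the conjectured lower bound for $p>1$.

The whole proof is in Section 2, and it relies on none of the cited results. Two of its devices are borrowed. Cutting a cycle where it crosses a level, and studying the resulting arc, appears in [1, 3, 6]. Exchanging two matchings along an alternating path is classical, and is used for permanents in [4, 5]. What is new is the deletion lemma below, and its use to close a cycle at a prescribed site.

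## 2. The proof

The function $w$ is even, is nonincreasing on $[0,\infty)$, and has $w(0)=1$. We need two more facts:

$$
w(a+b)\le w(a)\,w(b)\quad(a,b\ge0),\qquad\qquad s:=\sum_{k=0}^\infty w(k)\le 2W. \tag{1}
$$

Both are clear for $p=\infty$. For finite $p$ they follow from $(a+b)^p\ge a^p+b^p$ and $\int_0^\infty w=W\,\Gamma(1+1/p)\le W$.

Give an edge $a\to b$ the weight $w_{ab}=w(a-b)$. The weight of a permutation or a cycle is the product of the weights of its edges. For a finite set $Y$ of points, let $Z(Y)$ be the total weight of its permutations, with $Z(\varnothing)=1$. The *Gibbs measure* on $Y$ gives each permutation its weight divided by $Z(Y)$.

For $x\in\mathbb Z$, write $Y+x$ for $Y$ together with one new point, called $*$, at position $x$. If $x\notin Y$, this is just $Y\cup\{x\}$. If $x\in Y$, then $*$ is a second point at that position.

> **Deletion lemma.** For every finite $Y\subset\mathbb Z$ and every $x\in\mathbb Z$,
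> $$
> Z(Y+x)\le K\,Z(Y),\qquad\text{where } K:=25s\le 50W.
> $$

*Proof.* Let $P$ and $Q$ be the Gibbs measures on $Y+x$ and $Y$. We need a lower bound on

$$
f:=\frac{Z(Y)}{Z(Y+x)}=P(*\to *).
$$

Let $R=\{y\in Y:y\ge x\}$. We claim that for all $y,z\in R$, possibly equal,

$$
P(*\to z)\,P(y\to *)\ \le\ f\,(w_{xy}+w_{xz})\,\big[P(y\to z)+Q(y\to z)\big]. \tag{2}
$$

View a permutation as a perfect matching between two copies of its ground set, the *sources* and the *targets*. Take a red permutation of $Y+x$ containing $*\to z$ and a blue one containing $y\to *$. Superimpose them and erase these two edges. Every vertex now has one edge of each colour, with four exceptions: source $*$ and target $z$ lack red, while source $y$ and target $*$ lack blue.

The component of source $*$ is therefore a path, which enters targets along blue edges and sources along red edges. It must end at target $z$ or at source $y$. Exchange the colours on this path. Now both copies of $*$ lack blue, and source $y$ and target $z$ lack the same colour. Add the edge $y\to z$ in that colour.

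The result is a red permutation of $Y+x$ and a blue permutation of $Y$. Given the colour of the added edge, the operation can be undone: erase that edge, exchange the colours on the path from source $*$, and restore the two original edges.

In the product of the two weights, the only change is that $w_{xy}w_{xz}$ has been replaced by $w_{yz}$. One of $|x-y|$ and $|x-z|$ is at least $|y-z|$, so

$$
w_{xy}w_{xz}\le (w_{xy}+w_{xz})\,w_{yz}.
$$

Summing over the original pairs and dividing by $Z(Y+x)^2$ gives (2).

Now sum (2) over $y,z\in R$. A permutation and its inverse have the same weight, so the left side sums to $P(*\to R)^2$. On the right, we have $\sum_{y\in R}w_{xy}\le s$, and the matrices $P(y\to z)$ and $Q(y\to z)$ have row and column sums at most $1$. Hence

$$
P(*\to R)^2\le 4sf.
$$

The same argument applies to $L=\{y\in Y:y<x\}$. Since $f\le1\le s$,

$$
1=f+P(*\to L)+P(*\to R)\le f+4\sqrt{sf}\le5\sqrt{sf}.
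$$

Thus $f\ge1/(25s)$. $\qquad\blacksquare$

*Proof of the theorem.* Let $M=\max C_\pi(j)$. We show that for every $x\in I$ with $x\ge j$,

$$
\mathbb P(M\ge x)\le K^2\,\mathbb P(M=x). \tag{3}
$$

For $x=j$ this holds because $\mathbb P(\pi(j)=j)\ge1/K$, by the lemma. So let $x>j$.

Call $A=(a_1,\dots,a_r)$ an *arc* if its entries are distinct points of $I$, all less than $x$, and one of them is $j$. For each arc define two events:

- $E_A$ is the event that $\pi$ contains $y\to a_1\to\dots\to a_r\to z$ for some $y,z\ge x$, possibly equal.
- $F_A$ is the event that $\pi$ contains the cycle $x\to a_1\to\dots\to a_r\to x$.

As $A$ varies, the events $E_A$ partition $\{M\ge x\}$ and the events $F_A$ partition $\{M=x\}$.

Fix $A$. Let $Y=I\setminus\{a_1,\dots,a_r\}$, and let $\alpha$ be the weight of the cycle defining $F_A$. Given $\pi\in E_A$, replace the whole arc by a single new point $*$ at position $x$, so that $y\to *\to z$. This maps $E_A$ injectively to permutations $\pi'$ of $Y+x$. By (1),

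$$
w_{ya_1}\le w_{yx}\,w_{xa_1}\qquad\text{and}\qquad w_{a_rz}\le w_{a_rx}\,w_{xz},
$$

so the weight of $\pi$ is at most $\alpha$ times the weight of $\pi'$. Apply the lemma twice, deleting first $*$ and then $x$:

$$
\mathbb P(E_A)\ \le\ \frac{\alpha\,Z(Y+x)}{Z(I)}\ \le\ K^2\,\frac{\alpha\,Z(Y\setminus\{x\})}{Z(I)}\ =\ K^2\,\mathbb P(F_A).
$$

Summing over $A$ proves (3).

Inequality (3) says that $\mathbb P(M\ge x+1)\le(1-K^{-2})\,\mathbb P(M\ge x)$, and this is trivially true for $x>n$ as well. Hence

$$
\mathbb P(M-j\ge t)\le (1-K^{-2})^{\lceil t\rceil}\le e^{-t/K^2}\qquad(t\ge0).
$$

By reflection, the same bound holds for $j-\min C_\pi(j)$. If $\operatorname{diam}C_\pi(j)\ge\lambda$, one of these two distances is at least $\lambda/2$. The theorem follows because $2K^2\le5000\,W^2$. $\qquad\blacksquare$

## 3. Remarks

**Comparison with the earlier proof.** In [1], the arc is closed by joining its two ends directly to each other. This has two costs.

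First, the maximum of the new cycle is not prescribed. The case $p=\infty$ is handled in blocks of length $2W$. Finite $p$ needs a second argument, in which an energy estimate and two tail summations give a convolution inequality for the law of $M$. Summation by parts turns this into a recurrence involving all earlier tail probabilities. One must then check that the recurrence propagates an exponential bound, a step left to the reader in [1].

Second, the place where the arc was closed cannot be read off from the new cycle. Summing over the possible places loses a factor of $W$; see [1, Remark 1].

Closing the arc through the site $x$ removes both costs. The new maximum is exactly $x$, so the one-step inequality (3) replaces the blocks, the convolution, the summation by parts and the recurrence. The arc is recovered by removing $x$ from the cycle, so no factor of $W$ is lost. The only estimate needed is the deletion lemma, whose proof is the same for every $p$.

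**Other weights.** We used only the properties of $w$ listed at the start of Section 2. In particular, the proof applies to $w=e^{-V}$ for any even convex $V:\mathbb R\to[0,\infty]$ with $V(0)=0$ and $s=\sum_{k\ge0}w(k)<\infty$. It gives

$$
\mathbb P\big(\operatorname{diam}C_\pi(j)\ge\lambda\big)\le2\exp\Big(-\frac{\lambda}{1250\,s^2}\Big).
$$
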